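\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{{\bf k}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\one}{_{[1]}}
\newcommand{\two}{_{[2]}}
\newcommand{\pa}{\partial}
\allowdisplaybreaks

\begin{document}

\title[Novikov bialgebras via differential bialgebras]{Novikov bialgebras via differential antisymmetric infinitesimal bialgebras: the range of parameters and the converse problem}
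\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T10, 17D25, 17A30, 13N10, 17B38}
\keywords{Novikov bialgebra, differential algebra, antisymmetric infinitesimal bialgebra, deformation, Manin triple, special identity}

\begin{abstract}
Hong, Bai and Guo attached Novikov products $\circ_q$ and Novikov coproducts $\Delta_q$ to a commutative and cocommutative differential antisymmetric infinitesimal bialgebra. They showed that these form a Novikov bialgebra for $q=-\frac12$, and for every $q$ under two further hypotheses. We give a necessary and sufficient condition for $(\circ_p,\Delta_q)$ to be a Novikov bialgebra, with independent parameters, and determine all the sets of parameters that occur. We then study the converse. Every Manin triple of Novikov algebras is a reduction of one obtained by S.~Gelfand's construction from a double construction of a differential Frobenius algebra, and in general the latter must be infinite-dimensional. On the other hand, not every Novikov bialgebra is a subquotient of an induced one. The induced bialgebras satisfy a sequence of determinant identities. One of these fails in a finite-dimensional Novikov bialgebra. For a family of Novikov bialgebras parametrized by binary cubic forms, the obstruction is exactly the discriminant.
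\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Novikov identities go back to the work of Gelfand and Dorfman on Hamiltonian operators~\cite{GD} and of Balinskii and Novikov on linear Poisson brackets~\cite{BN}. Their basic model is due to S.~Gelfand~\cite{GD}: if $D$ is a derivation of a commutative associative algebra $A$, then
\begin{equation}\label{eq:gelfand}
a\circ b:=a\cdot D(b),\qquad a,b\in A,
\end{equation}
is a Novikov product. This model is universal. Dzhumadil'daev and L\"ofwall~\cite{DL} realized free Novikov algebras inside algebras of differential polynomials, and Bokut, Chen and Zhang~\cite{BCZ} embedded every Novikov algebra into a commutative differential algebra.

Both sides of Eq.~\eqref{eq:gelfand} have a bialgebra theory. Novikov bialgebras were introduced in~\cite{HBG1} as a source of infinite-dimensional Lie bialgebras. Antisymmetric infinitesimal (ASI) bialgebras~\cite{Ag,Bai} were extended to differential algebras in~\cite{LLB}. The link between the two was found by Hong, Bai and Guo~\cite{HBG2}. For a commutative and cocommutative differential ASI bialgebra $(A,\cdot,\delta,D,Q)$ and scalars $p,q$, put
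\begin{equation}\label{eq:induced}
a\circ_p b:=a\cdot(D+pQ)(b),\qquad \Delta_q:=\big(\id\ot(Q+qD)\big)\delta .
\end{equation}
Their main theorem \cite[Theorem~2.20]{HBG2} states that $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra when $q=-\frac12$, and that it is one for every $q$ if both
\begin{equation}\label{eq:oldhyp}
A\cdot(D+Q)(A)=0\qquad\text{and}\qquad \big(\id\ot(D+Q)\big)\delta=0 .
\end{equation}
They deduce this from three identities, quadratic in $q$, which express the compatibility of $\circ_q$ and $\Delta_q$ \cite[Proposition~2.19]{HBG2}. They also give an example in which exactly the values $-\frac12$ and $-1$ work. The construction has since been shown to respect quasi-triangular and factorizable structures~\cite{CH}, and a noncommutative analog was obtained in~\cite{ZLYG}. This paper addresses two remaining questions: which parameters give Novikov bialgebras, and which Novikov bialgebras are obtained?

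We answer the first question completely. The compatibility of $\circ_p$ and $\Delta_q$ is controlled by one bilinear map $Y$ and the three polynomials
\begin{equation}\label{eq:ell}
\ell_1:=1+p-2pq,\qquad \ell_2:=1+q-2pq,\qquad \ell_3:=1+p+q
\end{equation}
(see Theorem~\ref{thm:criterion}). In particular, either of the two hypotheses in Eq.~\eqref{eq:oldhyp} suffices alone, and it gives a Novikov bialgebra for all pairs $(p,q)$. The sets of pairs that occur are exactly the common zero sets of linear combinations of $\ell_1,\ell_2,\ell_3$. For $p=q$ they are $\{-\frac12\}$, the sets $\{-\frac12,q_0\}$ with $q_0$ arbitrary, and the whole field (see Theorem~\ref{thm:sets}).

The second question asks for a bialgebra version of the results of~\cite{DL,BCZ}. The answer depends on whether one works with Manin triples or with the bialgebras themselves. For Manin triples it is positive. Every Manin triple of Novikov algebras is obtained in the following two steps, where reduction means passing to a subalgebra and dividing by the radical of the bilinear form (see Theorem~\ref{thm:converse}):
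\[
\xymatrix@C=3.2pc{
\txt{\small double constructions of\\ \small differential Frobenius algebras}\ar[r]^-{\text{Eq.~\eqref{eq:gelfand}}}&
\txt{\small induced\\ \small Manin triples}\ar[r]^-{\text{reduction}}&
\txt{\small all Manin triples of\\ \small Novikov algebras}}
\]
Infinite-dimensional double constructions are needed here, already for a Novikov bialgebra of dimension four (see Proposition~\ref{pro:finite}).

For bialgebras the answer is negative. All the structures in Eq.~\eqref{eq:induced}, in any dimension and for any parameters, satisfy identities $J_n=0$, $n\geq0$, given by $3\times3$ determinants (see Theorem~\ref{thm:identity}). To a polynomial $f$ of degree at most three we attach a Novikov bialgebra on $\bfk[z]$. It is a subquotient of an induced one if and only if the discriminant of $f$, as a binary cubic form, is zero (see Theorem~\ref{thm:cubic}). We also give a finite-dimensional Novikov bialgebra which is not such a subquotient (see Theorem~\ref{thm:fd}). Related phenomena are known for algebras: the Gelfand-Dorfman algebras coming from differential Poisson algebras satisfy special identities~\cite{KSO}, and some pre-Novikov algebras do not embed into differential Zinbiel algebras~\cite{KMS}.

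The paper is organized as follows. Section~\ref{s:range} determines the range of parameters. Section~\ref{s:manin} proves the converse for Manin triples. Section~\ref{s:special} contains the determinant identities and the two counterexamples.

\smallskip
\noindent
{\bf Notations.}
The base field $\bfk$ has characteristic $0$. Vector spaces may be infinite-dimensional. A commutative algebra is associative, but need not have a unit. The flip of $A\ot A$ is $\tau$, and the transpose of a linear map $F$ is $F^*$. For an operator $F$ on $A$ we write $F\one=F\ot\id$ and $F\two=\id\ot F$. An element of a commutative algebra also stands for the operator of multiplication by it. For a product $\circ$ we put
\[
a\star b=a\circ b+b\circ a,\qquad L(a)b=a\circ b,\qquad R(a)b=b\circ a,\qquad L_\star=L+R .
\]

\section{The range of parameters for Novikov bialgebras induced from differential ASI bialgebras}\label{s:range}

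In this section we find when Eq.~\eqref{eq:induced} defines a Novikov bialgebra, and then classify the resulting sets of parameters.

\subsection{Novikov bialgebras and differential ASI bialgebras}

Recall that $(N,\circ)$ is a {\bf Novikov algebra} if $(a\circ b)\circ c-a\circ(b\circ c)$ is symmetric in $a,b$ and $(a\circ b)\circ c$ is symmetric in $b,c$. A linear map $\Delta:N\to N\ot N$ defines a {\bf Novikov coalgebra} if its transpose makes $N^*$ a Novikov algebra.

\begin{defi}\cite{HBG1}
A {\bf Novikov bialgebra} is a Novikov algebra $(N,\circ)$ with a Novikov coalgebra structure $\Delta$ such that, for all $a,b\in N$,
\begin{gather}
\Delta(a\circ b)=R(b)\one\Delta(a)+L_\star(a)\two(\Delta+\tau\Delta)(b),\label{eq:NB1}\\
L_\star(a)\one\Delta(b)-L_\star(a)\two\tau\Delta(b)=L_\star(b)\one\Delta(a)-L_\star(b)\two\tau\Delta(a),\label{eq:NB2}\\
\big(R(a)\two-R(a)\one\big)(\Delta+\tau\Delta)(b)=\big(R(b)\two-R(b)\one\big)(\Delta+\tau\Delta)(a).\label{eq:NB3}
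\end{gather}
\end{defi}

We will use the following case of \cite[Corollary~3.23]{HBG1}, in which every term of the Novikov Yang-Baxter equation vanishes.

\begin{pro}\label{pro:r}
Let $N$ be a finite-dimensional Novikov algebra, and let $x,y\in N$ satisfy $x\circ x=x\circ y=y\circ x=y\circ y=0$. Put $r=x\ot y-y\ot x$. Then $N$ is a Novikov bialgebra with
\begin{equation}\label{eq:cob}
\Delta(a)=\big(L(a)\one+L_\star(a)\two\big)r .
\end{equation}
\end{pro}

\begin{defi}\cite{LLB}
A commutative and cocommutative {\bf differential ASI bialgebra} $(A,\cdot,\delta,D,Q)$ consists of a commutative algebra $(A,\cdot)$, a cocommutative coassociative coproduct $\delta$ and linear operators $D,Q$ such that
\begin{gather}
\delta(ab)=a\two\delta(b)+b\one\delta(a),\label{eq:ASI}\\
D(ab)=D(a)b+aD(b),\qquad Q(ab)=Q(a)b-aD(b),\label{eq:DQ1}\\
\delta Q=(Q\one+Q\two)\delta,\qquad \delta D=(D\one-Q\two)\delta.\label{eq:DQ2}
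\end{gather}
From now on we omit the words ``commutative and cocommutative''.
\end{defi}

Put $T:=D+Q$. Then Eqs.~\eqref{eq:DQ1} and \eqref{eq:DQ2} say exactly that $D$ is a derivation and that
\begin{equation}\label{eq:T}
T(ab)=T(a)b,\qquad \delta T=T\one\delta=T\two\delta,\qquad \delta D=(D\one+D\two-T\one)\delta .
\end{equation}
For all $p,q\in\bfk$, the pair $(A,\circ_p)$ is a Novikov algebra and $(A,\Delta_q)$ is a Novikov coalgebra \cite[Propositions~2.8 and~2.15]{HBG2}. This holds in any dimension. Throughout the paper we write
\[
U:=D+pQ=(1-p)D+pT,\qquad V:=Q+qD=(1-q)Q+qT,
\]
so that $a\circ_pb=aU(b)$ and $\Delta_q=V\two\delta$.

\subsection{A criterion with two independent parameters}

Define a bilinear map $Y:A\times A\to A\ot A$ by
\[
Y(a,b):=a\two T\two\delta(b).
\]

\begin{thm}\label{thm:criterion}
Let $(A,\cdot,\delta,D,Q)$ be a differential ASI bialgebra and let $p,q\in\bfk$.
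\begin{enumerate}
\item\label{it:two} The triple $(A,\circ_p,\Delta_q)$ is a Novikov bialgebra if and only if, for all $a,b\in A$,
\begin{gather}
\ell_1Y(a,Db)+\ell_2Q\two Y(a,b)-\ell_3Y(a,Tb)=0,\label{eq:C1}\\
\ell_1(Q\two-Q\one)\big(Y(a,b)-Y(b,a)\big)=0,\label{eq:C2}\\
\ell_2(\id-\tau)\big(Y(Da,b)-Y(a,Db)\big)=0,\label{eq:C3}
\end{gather}
where $\ell_1,\ell_2,\ell_3$ are given by Eq.~\eqref{eq:ell}.
\item\label{it:diag} The triple $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra if and only if either $q=-\frac12$ or, for all $a,b\in A$,
\begin{equation}\label{eq:diag}
\begin{gathered}
(1-q)\big(Y(a,Db)+Q\two Y(a,b)\big)=Y(a,Tb),\\
(1-q)(Q\two-Q\one)\big(Y(a,b)-Y(b,a)\big)=0 .
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:two} Let $\Theta_1,\Theta_2,\Theta_3$ be the left side minus the right side in Eqs.~\eqref{eq:NB1}, \eqref{eq:NB2}, \eqref{eq:NB3}. We show that they are the left sides of Eqs.~\eqref{eq:C1}, \eqref{eq:C2}, \eqref{eq:C3}. By Eqs.~\eqref{eq:DQ1}--\eqref{eq:T} we have $a\star b=U^\sharp(ab)$ and $\Delta_q+\tau\Delta_q=\delta V^\sharp$, where
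\begin{align*}
U^\sharp&:=(1-p)D+2pT=(1+p)T-(1-p)Q,\\
V^\sharp&:=(1-q)Q+2qT=(1+q)T-(1-q)D.
\end{align*}
Put $X(a,b):=a\two\delta(b)$. Then
\[
Y(a,b)=X(Ta,b)=X(a,Tb)=T\one X(a,b)=T\two X(a,b).
\]
Since $\delta(ab)=\delta(ba)$, Eq.~\eqref{eq:ASI} shows that $Z(a,b):=X(a,b)-X(b,a)$ is fixed by $\tau$. Equivalently, $W(a,b):=(\id-\tau)X(a,b)$ is symmetric in $a$ and $b$. Note also that
\begin{gather*}
\ell_1=q(1-p)+(1+p)(1-q),\qquad \ell_2=p(1-q)+(1-p)(1+q),\\
\ell_3=(1+p)(1+q)-pq.
\end{gather*}

By Eq.~\eqref{eq:ASI}, $\Delta_q(a\circ_pb)-R(b)\one\Delta_q(a)=V\two X(a,Ub)$. Hence
\[
\Theta_1=V\two X(a,Ub)-U^\sharp\two X(a,V^\sharp b).
\]
Expand $V,U^\sharp$ in terms of $Q,T$, and $U,V^\sharp$ in terms of $D,T$. The terms $Q\two X(a,Db)$ cancel, and what remains is
\[
\Theta_1=\ell_1T\two X(a,Db)+\ell_2Q\two X(a,Tb)-\ell_3T\two X(a,Tb).
\]
Next, the left side of Eq.~\eqref{eq:NB2} is $(U^\sharp\ot V)\tau X(a,b)-(V\ot U^\sharp)X(a,b)$. As $\tau Z=Z$, we get
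\[
\Theta_2=(U^\sharp\ot V-V\ot U^\sharp)Z(a,b)=\ell_1(T\ot Q-Q\ot T)Z(a,b).
\]
Finally, the left side of Eq.~\eqref{eq:NB3} is $W(Ua,V^\sharp b)$. As $W$ is symmetric, we get
\[
\Theta_3=W(Ua,V^\sharp b)-W(V^\sharp a,Ub)=\ell_2\big(W(Da,Tb)-W(Ta,Db)\big).
\]
These are the three required expressions.

\eqref{it:diag} For $p=q$ we have $\ell_1=\ell_2=(1+2q)(1-q)$ and $\ell_3=1+2q$. So everything vanishes at $q=-\frac12$, and otherwise Eqs.~\eqref{eq:C1} and \eqref{eq:C2} become Eq.~\eqref{eq:diag}. It remains to see that Eq.~\eqref{eq:C3} is redundant. The operation $F(a,b)\mapsto(\id-\tau)(F(a,b)-F(b,a))$ sends $Y(a,Db)$, $Q\two Y(a,b)$ and $Y(a,Tb)$ to
\[
W(Ta,Db)-W(Da,Tb),\qquad (T\ot Q-Q\ot T)Z(a,b)\qquad\text{and}\qquad 0
\]
respectively. Since $\ell_1=\ell_2$, it sends $\Theta_1$ to $\Theta_2-\Theta_3$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:family}
Let $(A,\cdot,\delta,D,Q)$ be a differential ASI bialgebra.
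\begin{enumerate}
\item If at least one of the equalities in Eq.~\eqref{eq:oldhyp} holds, then $(A,\circ_p,\Delta_q)$ is a Novikov bialgebra for all $p,q\in\bfk$.
\item The triple $(A,\circ_q,\Delta_q)$ is a Novikov bialgebra for all $q$ if and only if it is one for two values of $q$ other than $-\frac12$. This happens if and only if, for all $a,b\in A$,
\begin{gather*}
Y(a,Tb)=0,\qquad Y(a,Db)+Q\two Y(a,b)=0,\\
(Q\two-Q\one)\big(Y(a,b)-Y(b,a)\big)=0 .
\end{gather*}
\end{enumerate}
\end{cor}

\begin{proof}
Each equality in Eq.~\eqref{eq:oldhyp} gives $Y=0$, which proves (a). Item (b) holds because Eq.~\eqref{eq:diag} has degree at most one in $q$.
\end{proof}

\subsection{Classification of the sets of parameters}

Let $\Sigma(A)\subseteq\bfk^2$ be the set of pairs $(p,q)$ for which $(A,\circ_p,\Delta_q)$ is a Novikov bialgebra, and let $S(A):=\{q\in\bfk\mid(q,q)\in\Sigma(A)\}$. Let $\mathcal L$ be the span of $\ell_1,\ell_2,\ell_3$. It consists of all linear combinations of $1,p,q,pq$ that vanish at $(-\frac12,-\frac12)$.

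\begin{ex}\label{ex:ten}
Let $A_0$ have basis $x,y,u,v,w$, and let its nonzero products and coproducts be
\[
xx=y,\quad xu=ux=v,\qquad \delta(x)=w\ot u+u\ot w,\quad \delta(y)=w\ot v+v\ot w .
\]
All iterated products and coproducts vanish. For basis elements $a,b$, each term of Eq.~\eqref{eq:ASI} is zero unless $a=b=x$, and $x\two\delta(x)=w\ot v$. So Eq.~\eqref{eq:ASI} holds.

Fix $c_1,c_2,c_3\in\bfk$. Let $\Lambda=\bfk[t]/(t^2-c_3t)$ and $\Omega=t\ot1+1\ot t-c_3\,1\ot1$. Then $\lambda\one\Omega=\lambda\two\Omega$ for all $\lambda\in\Lambda$, and $t\one\Omega=t\ot t$. Hence the ten-dimensional algebra $A=A_0\ot\Lambda$, with the coproduct $\delta(a\lambda)=\delta(a)\,\lambda\one\Omega$, also satisfies Eq.~\eqref{eq:ASI}. Let $T$ be multiplication by $t$, and let $D$ be the $\Lambda$-linear operator with
\begin{gather*}
Dx=c_1x,\qquad Dy=2c_1y,\qquad Dw=(2c_1+c_2)w,\\
Du=(t-c_1-c_2)u,\qquad Dv=(t-c_2)v .
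\end{gather*}
Adding these eigenvalues shows that $D$ is a derivation and that Eq.~\eqref{eq:T} holds. With $Q=T-D$ we obtain a differential ASI bialgebra.

Here $Y(a,b)$ depends only on the components of $a$ and $b$ in $x\Lambda$, and
\[
Y(x\lambda,x\mu)=wt\lambda\mu\ot vt .
\]
Thus $Y$ is nonzero and symmetric in its arguments, and
\[
Y(Da,b)=Y(a,Db)=c_1Y(a,b),\quad Q\two Y(a,b)=c_2Y(a,b),\quad Y(a,Tb)=c_3Y(a,b).
\]
By Theorem~\ref{thm:criterion}, $\Sigma(A)$ is the zero set of $c_1\ell_1+c_2\ell_2-c_3\ell_3$.
\end{ex}

\begin{thm}\label{thm:sets}
As $A$ runs over the differential ASI bialgebras, the following hold.
\begin{enumerate}
\item The sets $\Sigma(A)$ are exactly the common zero sets of the subspaces of $\mathcal L$. Each of them occurs with $A$ finite-dimensional. In particular, $(-\frac12,-\frac12)$ is the only pair that works for every $A$.
\item The sets $S(A)$ are exactly $\{-\frac12\}$, the sets $\{-\frac12,q_0\}$ with $q_0\in\bfk$, and $\bfk$. Each of them occurs with $\dim A=10$.
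\end{enumerate}
\end{thm}

\begin{proof}
(a) Applying linear functionals to Eqs.~\eqref{eq:C1}--\eqref{eq:C3} shows that $\Sigma(A)$ is cut out by elements of $\mathcal L$. Conversely, Example~\ref{ex:ten} realizes the zero set of any single element of $\mathcal L$, and $\Sigma(A\oplus A')=\Sigma(A)\cap\Sigma(A')$. The last claim follows since $p-q$ and $1+p+q$ lie in $\mathcal L$.

(b) The solution set of Eq.~\eqref{eq:diag} is empty, a point or $\bfk$. In Example~\ref{ex:ten}, $S(A)$ is the zero set of $(1+2q)\big((1-q)(c_1+c_2)-c_3\big)$. Take $(c_1,c_2,c_3)$ to be $(0,0,1)$, $(1,0,1-q_0)$ and $(1,-1,0)$ in turn.
\end{proof}

\begin{rmk}
For $(c_1,c_2,c_3)=(1,-1,0)$ we get a full deformation family $(A,\circ_q,\Delta_q)$ with $Y\neq0$. So both hypotheses in Eq.~\eqref{eq:oldhyp} can fail for such a family.
\end{rmk}

\section{Manin triples of Novikov algebras via double constructions}\label{s:manin}

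In this section we show that S.~Gelfand's construction accounts for all Manin triples of Novikov algebras. We first treat the decomposition into two subalgebras, and then add the bilinear form.

\subsection{Split Novikov algebras via split differential algebras}

An algebra $E$ is {\bf split} if it is given as a direct sum $E_+\oplus E_-$ of subspaces which are subalgebras. For a differential algebra $(E,\pa)$ we also require $\pa E_\pm\subseteq E_\pm$. Subalgebras and homomorphisms of split algebras are required to respect the decomposition. A commutative differential algebra is regarded as a Novikov algebra by $a\circ b=a\,\pa b$.

For a set $X$, let $\bfk\{X\}$ be the algebra of polynomials without constant term in the variables $\pa^nx$, where $x\in X$ and $n\geq0$. Give $\pa^nx$ the {\bf weight} $n-1$, and write $E(m)$ for the component of weight $m$ of a graded subspace $E$. The derivation $\pa$ of $\bfk\{X\}$ is injective.

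\begin{pro}\cite{DL}\label{pro:DL}
The Novikov algebra $\bfk\{X\}(-1)$ is the free Novikov algebra on $X$.
\end{pro}

The next lemma lets us decompose given elements while keeping two subalgebras disjoint.

\begin{lem}\label{lem:adjoin}
Let $E_\pm$ be subalgebras of a commutative algebra $E$ with $E_+\cap E_-=0$. Let $(\zeta_i)$ be a family in $E$ which is linearly independent modulo $E_++E_-$. In the polynomial ring $(\bfk\oplus E)[z_i]$, let $E'$ be the subalgebra generated by $E$ and the $z_i$, let $E'_+$ be generated by $E_+$ and the $z_i$, and let $E'_-$ be generated by $E_-$ and the $\zeta_i-z_i$. Then $E'_+\cap E'_-=0$.
\end{lem}

\begin{proof}
Suppose that $g\in E'_+\cap E'_-$ is nonzero and of least degree in the $z_i$. The polynomial ring is $\bfk\oplus E'$, and $\pa/\pa z_i$ maps $E'_\pm$ into $\bfk\oplus E'_\pm$. So $\pa g/\pa z_i$ lies in $\bfk\oplus(E'_+\cap E'_-)$, and by minimality it is a scalar $c_i$. Thus $g=g_0+\sum c_iz_i$ with $g_0\in E$. Substituting $z_i=0$ gives $g_0\in E_+$. Substituting $z_i=\zeta_i$ gives $g_0+\sum c_i\zeta_i\in E_-$. Hence all $c_i$ vanish and $g=g_0\in E_+\cap E_-=0$, a contradiction.
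\end{proof}

\begin{lem}\label{lem:split}
Let $E_\pm$ be differential subalgebras of a commutative differential algebra $E$ with $E_+\cap E_-=0$. Then $E$ embeds into a split commutative differential algebra $\widehat E$ with $E_\pm\subseteq\widehat E_\pm$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:adjoin} to a basis $(\zeta_i)$ of a complement of $E_++E_-$. Let $\sigma:E\to E'_+$ be the linear map which is the identity on $E_+$, vanishes on $E_-$, and sends $\zeta_i$ to $z_i$. Then $a-\sigma(a)\in E'_-$ for all $a\in E$, so $E\subseteq E'_++E'_-$. Extend the derivation to $E'$ by $\pa z_i=\sigma(\pa\zeta_i)$. Then $\pa(\zeta_i-z_i)\in E'_-$, so both $E'_\pm$ are differential subalgebras. Repeat this construction countably many times and take the union.
\end{proof}

\begin{pro}\label{pro:cover}
Every split Novikov algebra $B$ is a homomorphic image of a split Novikov subalgebra of a split commutative differential algebra.
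\end{pro}

\begin{proof}
By a {\bf stage} we mean an algebra $E=\bfk\{X\}$, two differential subalgebras $E_\pm$ generated as such by elements of weight $-1$, and a homomorphism of Novikov algebras $\pi:E(-1)\to B$ with $\pi(E_\pm(-1))=B_\pm$, subject to the following conditions:
\begin{itemize}
\item[(i)] $E_+\cap E_-=0$;
\item[(ii)] if $g\in E(m)$ with $m\geq-1$ and $\pa g\in E_++E_-$, then $g\in E_++E_-$.
\end{itemize}
For a first stage, take bases $X_\pm$ of $B_\pm$, put $X=X_+\sqcup X_-$ and $E_\pm=\bfk\{X_\pm\}$, and define $\pi$ by Proposition~\ref{pro:DL}. Condition (ii) holds because $\pa$ is injective and preserves the complement of $E_++E_-$ spanned by the mixed monomials.

We claim that every stage $E$ extends to a stage $E'$ with $E(-1)\subseteq E'_++E'_-$. Choose a basis $(\zeta_i)$ of a complement of $E_+(-1)+E_-(-1)$ in $E(-1)$, and put $E'=\bfk\{X\sqcup\{z_i\}\}$. Let $E'_+$ be the differential subalgebra generated by $E_+$ and the $z_i$, and let $E'_-$ be the one generated by $E_-$ and the $\zeta_i-z_i$. Extend $\pi$ by sending $z_i$ to the component of $\pi(\zeta_i)$ in $B_+$. By Proposition~\ref{pro:DL}, the generators of $E'_\pm$ of weight $-1$ generate $E'_\pm(-1)$ as a Novikov algebra. So $\pi(E'_\pm(-1))=B_\pm$.

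By (ii) and the grading, the elements $\pa^n\zeta_i$ are linearly independent modulo $E_++E_-$. Lemma~\ref{lem:adjoin}, with the variables $z_{i,n}:=\pa^nz_i$, now gives (i) for $E'$.

To prove (ii) for $E'$, let $g\in E'(m)$ with $m\geq-1$, and suppose that $\pa g=\alpha+\beta$ with $\alpha\in E'_+(m+1)$ and $\beta\in E'_-(m+1)$. The variational derivative
\[
\mathcal E_i=\sum_{n\geq0}(-\pa)^n\frac{\pa}{\pa z_{i,n}}
\]
annihilates $\pa E'$, maps $E'_\pm$ into $\bfk\oplus E'_\pm$, and raises the weight by one. Thus $\mathcal E_i\alpha=-\mathcal E_i\beta$ has positive weight, and so lies in $E'_+\cap E'_-=0$. Let $\alpha_d\in E'_+$ be the component of $\alpha$ of degree $d$ in the $z_{i,n}$. Then $\mathcal E_i\alpha_d=0$. Euler's formula and integration by parts give
\[
d\cdot\alpha_d=\sum_{i,n}z_{i,n}\frac{\pa\alpha_d}{\pa z_{i,n}}\equiv\sum_iz_i\,\mathcal E_i\alpha_d=0\pmod{\pa E'_+}.
\]
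Hence $\alpha\in E_++\pa E'_+$. The same argument in the variables $\zeta_i-z_i$, whose variational derivatives are $-\mathcal E_i$, gives $\beta\in E_-+\pa E'_-$. After subtracting an element of $E'_+(m)+E'_-(m)$ from $g$, we may therefore assume that $\pa g\in E_++E_-$. Since $\pa$ is injective and preserves the degree in the $z_{i,n}$, we get $g\in E$. Now (ii) for $E$ applies, and the claim is proved.

Iterate the claim, and let $(E,E_\pm,\pi)$ now denote the union of the stages obtained. Then $E_+\cap E_-=0$ and $E(-1)=E_+(-1)\oplus E_-(-1)$. So $E(-1)$ is a split Novikov subalgebra of the algebra $\widehat E$ of Lemma~\ref{lem:split}, and $\pi$ maps it onto $B$.
\end{proof}

\subsection{Reductions of induced Manin triples}

We use the following notions in arbitrary dimension.

\begin{defi}
\begin{enumerate}
\item \cite{HBG1} A {\bf Manin triple of Novikov algebras} is a split Novikov algebra with a nondegenerate symmetric bilinear form $\calb$ such that both summands are isotropic and $\calb(a\circ b,c)=-\calb(b,a\star c)$.
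\item \cite{Bai,LLB} A {\bf double construction} of a commutative differential Frobenius algebra is a split commutative differential algebra with a nondegenerate symmetric bilinear form $\calb$ such that both summands are isotropic and $\calb(ab,c)=\calb(a,bc)$. We call it {\bf skew} if $\calb(\pa a,b)=-\calb(a,\pa b)$.
\item A Manin triple $B$ is a {\bf reduction} of a Manin triple $C$ if there are a split subalgebra $M\subseteq C$ and a surjective homomorphism $M\to B$ of split Novikov algebras which preserves the bilinear forms.
\end{enumerate}
\end{defi}

Since $\star$ is commutative, every Manin triple satisfies
\begin{equation}\label{eq:inv}
\calb(a\circ b,c)=-\calb(b,a\star c)=\calb(a,c\circ b).
\end{equation}
A skew double construction is a Manin triple for $a\circ b=a\,\pa b$, because $\calb(a\,\pa b,c)=-\calb(b,\pa(ac))$. We say that this Manin triple is {\bf induced} from the double construction.

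In finite dimension, Novikov bialgebra structures on $N$ correspond to Manin triples $N\oplus N^*$ with the natural pairing, the product of $N^*$ being $\Delta^*$ \cite[Corollary~3.13]{HBG1}. Likewise, differential ASI bialgebra structures on $A$ correspond to double constructions $A\oplus A^*$ with derivation $D+Q^*$ \cite[Theorem~3.14]{LLB}. The skew ones are those with $Q=-D$, and they induce the Manin triple of $(A,\circ_0,\Delta_0)$. So the next theorem is a converse to the construction of~\cite{HBG2}.

\begin{thm}\label{thm:converse}
Every Manin triple $B$ of Novikov algebras is a reduction of a Manin triple induced from a skew double construction of a commutative differential Frobenius algebra.
\end{thm}

\begin{proof}
Regard the projection onto the first summand as a unary operation. Then split Novikov algebras form a variety defined by multilinear identities. Choose a free algebra $F$ of this variety and a surjection $\pi:F\to B$. The algebra $F$ is graded by the degree $|a|\geq1$ in the free generators, and $F_\pm$ are graded subspaces. Apply Proposition~\ref{pro:cover} to $F$. As $F$ is free, the resulting surjection has a section. So $F$ is a split Novikov subalgebra of a split commutative differential algebra $E$.

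Let $C=E\oplus E^*$ be the trivial $T^*$-extension of $E$ in the sense of~\cite{Bor}. Thus $E^*\cdot E^*=0$ and, for $a,b,c\in E$ and $\phi,\chi\in E^*$,
\[
(a\phi)(c)=\phi(ac),\qquad \calb_C(a+\phi,b+\chi)=\phi(b)+\chi(a).
\]
Put $(\pa\phi)(c)=-\phi(\pa c)$ and $C_\pm=E_\pm\oplus E_\pm^\perp$, where $E_\pm^\perp\subseteq E^*$ is the annihilator of $E_\pm$. Then $C$ is a skew double construction. Its Novikov product is
\begin{equation}\label{eq:Cprod}
(a+\phi)\circ(b+\chi)=a\circ b+\xi,\qquad\text{where}\quad \xi(c)=\phi(c\circ b)-\chi(a\star c).
\end{equation}

Define a bilinear form $\psi$ on $F$ by its values on homogeneous elements,
\[
\psi(a,c)=\frac{|a|}{|a|+|c|}\,\calb(\pi a,\pi c).
\]
Then $\psi(F_\pm,F_\pm)=0$, and Eq.~\eqref{eq:inv} gives
\begin{equation}\label{eq:psi}
\psi(a\circ b,c)=\psi(a,c\circ b)-\psi(b,a\star c).
\end{equation}
Let
\[
M=\{a+\phi\mid a\in F,\ \phi\in E^*,\ \phi|_F=\psi(a,\cdot)\}.
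\]
By Eqs.~\eqref{eq:Cprod} and \eqref{eq:psi}, $M$ is a Novikov subalgebra of $C$. Let $a_\pm+\phi_\pm$ be the components of $a+\phi\in M$. The functionals $\phi_+$ and $\psi(a_+,\cdot)$ both vanish on $F_+$, and both agree with $\phi$ on $F_-$. So $a_++\phi_+\in M$, and $M$ is split.

The map $a+\phi\mapsto\pi(a)$ is a homomorphism $M\to B$ of split Novikov algebras. It is surjective, since functionals on $F$ extend to $E$. Finally, on $M$ we have
\[
\calb_C(a+\phi,b+\chi)=\psi(a,b)+\psi(b,a)=\calb(\pi a,\pi b).
\]
This completes the proof.
\end{proof}

The theorem has no finite-dimensional version, even if all operators $Q$ and all parameters are allowed.

\begin{pro}\label{pro:finite}
There is a four-dimensional Novikov bialgebra whose Manin triple is not a reduction of the Manin triple of $(A,\circ_p,\Delta_q)$, for any finite-dimensional differential ASI bialgebra $A$ and any $(p,q)\in\Sigma(A)$.
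\end{pro}

\begin{proof}
Let $N$ have basis $e_1,w_1,e_2,w_2$ and nonzero products
\[
e_1\circ e_1=e_1,\qquad e_1\circ w_1=w_1\circ e_1=w_1,\qquad e_2\circ w_2=w_2 .
\]
It is a direct sum of two Novikov algebras. Apply Proposition~\ref{pro:r} to $r=w_1\ot w_2-w_2\ot w_1$. For $e=e_1+e_2$ we get $\Delta(e)=2w_1\ot w_2-3w_2\ot w_1$ and, in the dual basis,
\[
R(e)^*w_1^*=w_1^*,\qquad R(e)^*w_2^*=0,\qquad L(e)^*w_2^*=w_2^* .
\]

Suppose that $M\subseteq A\oplus A^*$ and $\pi:M\to N\oplus N^*$ give a reduction. By extending scalars we may assume that $\bfk$ is algebraically closed. Choose $x\in M_+$ with $\pi(x)=e$, and consider $L(x)$ and $R(x)$ as operators on $(A,\circ_p)$. For $g\in M_-$, Eq.~\eqref{eq:inv} shows that $R(x)^*g$ and $L(x)^*g$ are the components in $A^*$ of $g\circ x$ and $-x\star g$. So these two operators preserve $M_-$, and $\pi$ intertwines them with $R(e)^*$ and $L(e)^*$. Let $n=\dim A$. Using the Fitting decomposition of $M_-$, we can lift $w_1^*,w_2^*$ to elements $g_1,g_2\in M_-$ with
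\[
g_1\in\operatorname{im}\,(R(x)^*)^n,\qquad g_2\in(L(x)^*)^n\big(\ker\,(R(x)^*)^n\big).
\]
Then
\begin{equation}\label{eq:two}
\langle g_1\ot V^*g_2,\delta(x)\rangle=\calb(x,g_1\circ g_2)=\langle w_1^*\ot w_2^*,\Delta(e)\rangle=2 .
\end{equation}

Write $(A,\cdot)$ as a direct sum of a nilpotent algebra $A_0$ and unital local algebras $A_1,\dots,A_s$. The operators $D$ and $T$ commute with multiplication by idempotents, so they preserve each summand. They also preserve the powers of its nilradical. For $i\geq1$, the derivation $D$ maps $A_i$ into its maximal ideal, since the characteristic is $0$, and $T$ acts on $A_i$ as multiplication by an element. Let $t_i\in\bfk$ be the residue of this element, and let $x_i\in\bfk$ be the residue of the component of $x$.

The operator $R(x)$ is multiplication by $U(x)$. So it is nilpotent on $A_0$ and has the single eigenvalue $pt_ix_i$ on $A_i$. The operator $L(x)=xU$ is nilpotent on $A_0$, and on each $A_i$ with $x_i=0$. Therefore $g_1$ is supported on the $A_i$ with $pt_ix_i\neq0$, and in particular $p\neq0$. Also $g_2$ is supported on the $A_i$ with $pt_ix_i=0$ and $x_i\neq0$, and these have $t_i=0$. It follows that $g_1=(T^*)^ng$ for some $g\in A^*$, while $(T^*)^nV^*g_2=0$. Since $T\one^n\delta=T\two^n\delta$, the left side of Eq.~\eqref{eq:two} is zero. This is a contradiction.
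\end{proof}

\section{Special identities of induced Novikov bialgebras}\label{s:special}

In a reduction, $M_+$ need not be a subcoalgebra. We now turn to the converse problem for the bialgebras themselves.

\begin{defi}
A Novikov bialgebra is {\bf special} if it is a homomorphic image of a sub-bialgebra of $(A,\circ_p,\Delta_q)$, for some differential ASI bialgebra $A$ of any dimension and some $(p,q)\in\Sigma(A)$. Here sub-bialgebras and homomorphisms respect both the product and the coproduct.
\end{defi}

\subsection{The determinant identities}

Let $(N,\circ,\Delta)$ be a Novikov bialgebra, and let $\bfk\{N\}$ be the free commutative differential algebra on the vector space $N$. By Proposition~\ref{pro:DL}, the identity of $N$ extends to a homomorphism of Novikov algebras $\ev:\bfk\{N\}(-1)\to N$. For $n\geq0$ and $a\in N$, form the row
\[
\rho_n(a):=\pa\one^n\pa\two^n\Big(\pa\one\Delta(a),\ \ \pa\two\tau\Delta(a),\ \ \Delta(a)-\tau\Delta(a)\Big)
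\]
with entries in the commutative algebra $\bfk\{N\}\ot\bfk\{N\}$. Let $J_n(a,b,c)$ be the determinant with rows $\rho_n(a),\rho_n(b),\rho_n(c)$. It has weight $3n-2$ in each tensor factor.

\begin{defi}
We say that $N$ {\bf satisfies $J_n=0$} if
\begin{equation}\label{eq:J}
(\ev\ot\ev)\big((g_1\ot g_2)\,J_n(a,b,c)\big)=0
\end{equation}
for all $a,b,c\in N$ and all $g_1,g_2\in\bfk\{N\}$ of weight $1-3n$.
\end{defi}

The left side of Eq.~\eqref{eq:J} is an expression in $\circ$ and $\Delta$ alone. So the identity passes to sub-bialgebras and to homomorphic images. To compute it, take any embedding $\iota$ of $(N,\circ)$ into a commutative differential algebra $E$. It extends to a homomorphism $\bfk\{N\}\to E$ which equals $\iota\,\ev$ in weight $-1$. Hence Eq.~\eqref{eq:J} holds if and only if the image of $(g_1\ot g_2)J_n(a,b,c)$ in $E\ot E$ is zero.

The operators $D$ and $T$ of a differential ASI bialgebra need not commute. The next lemma shows that their commutator is invisible in a product of two coproducts.

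\begin{lem}\label{lem:central}
Let $A$ be a differential ASI bialgebra. In the commutative algebra $A\ot A$, put
\[
K=\sum_{n\geq0}D\one^n\delta(A),\qquad K_0=\{m\in K\mid mK=0\}.
\]
Then $D\one,D\two,T\one,T\two$ preserve $K$ and $K_0$. On $K/K_0$ they commute, and $T\one=T\two$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the space of operators $S$ with $S(ab)=S(a)b$ and $\delta S=S\one\delta$, and hence also $\delta S=S\two\delta$. It contains $T$. By Eqs.~\eqref{eq:DQ1} and \eqref{eq:DQ2}, it is closed under $S\mapsto S':=[D,S]$.

Since $D\two\delta=\delta(D+T)-D\one\delta$, the space $K$ is stable under $D\two$, and hence under $\tau$. It is stable under $S\two$ for $S\in\mathcal Z$, and hence under $S\one$. The stability of $K_0$ follows, because $D\one,D\two$ are derivations of $A\ot A$ and $T\one,T\two$ commute with its multiplication operators.

Fix $a,b\in A$ and put $G_n=\big(D\one^n\delta(a)\big)\delta(b)$. For $S\in\mathcal Z$ we have
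\[
S\one G_n=\big(D\one^n\delta(a)\big)\delta(Sb)=S\two G_n=\big(D\one^nS\one\delta(a)\big)\delta(b).
\]
As $D^nS=\sum_j\binom njS^{(j)}D^{n-j}$, this gives
\[
\sum_{j=1}^n\binom njS^{(j)}\one G_{n-j}=0 .
\]
By induction on $n$ we get $S'\one G_n=0$ for all $n\geq0$ and all $S\in\mathcal Z$. Since $S'D=DS'-S''$, induction on $j$ then gives $S'\one D\one^jG_n=0$. By the Leibniz rule, the elements $D\one^jG_n$ span $KK$ as $a,b,j,n$ vary. Thus $T'\one K\subseteq K_0$, and by symmetry $T'\two K\subseteq K_0$. So the four operators commute on $K/K_0$. Finally, $T\one-T\two$ vanishes on $\delta(A)$ and commutes with $D\one$ on $K/K_0$, so it vanishes on $K/K_0$.
\end{proof}

\begin{thm}\label{thm:identity}
Every special Novikov bialgebra satisfies $J_n=0$ for all $n\geq0$.
\end{thm}

\begin{proof}
It suffices to treat $(A,\circ_p,\Delta_q)$. By Eq.~\eqref{eq:T}, the formula
\[
\pa(as^m)=\big((1-p)D+mpT\big)(a)\,s^{m-1}
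\]
defines a derivation of $E=A[s,s^{-1}]$, and $a\mapsto as$ embeds $(A,\circ_p)$ into $E$. We have $\pa^n(as)=U_n(a)s^{1-n}$, where $U_0=\id$ and $U_{n+1}=(U-npT)U_n$. Within one column of $J_n$ the powers of $s$ are the same in every row. After removing them, $\rho_n(a)$ becomes the row with entries
\begin{gather*}
C_1(a)=(U_{n+1}\ot U_n)V\two\delta(a),\qquad C_2(a)=(U_n\ot U_{n+1})V\one\delta(a),\\
C_3(a)=(U_n\ot U_n)(V\two-V\one)\delta(a).
\end{gather*}
These entries lie in $K$, and the determinant depends only on their classes modulo $K_0$. Note that
\[
U-npT=(1-p)D+(1-n)pT,\qquad V=T-(1-q)D .
\]
Put $\gamma(a)=(U_n\ot U_n)(D\one-D\two)\delta(a)$ and $\kappa=1-p+(1-n)p(1-q)$. By Lemma~\ref{lem:central},
\[
C_1(a)-C_2(a)\equiv\kappa\,T\one\gamma(a),\qquad C_3(a)\equiv(1-q)\gamma(a)\pmod{K_0}.
\]
The operator $T\one$ can be taken out of a product. Writing determinants by columns, we obtain
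\[
\det(C_1,C_2,C_3)=\kappa(1-q)\,T\one\det(\gamma,C_2,\gamma)=0 .\qedhere
\]
\end{proof}

We will test these identities on coproducts of the form~\eqref{eq:cob}, with $\tau r=-r$. Write $r_i=\pa_{[i]}r$ and $r_{ij}=\pa_{[i]}\pa_{[j]}r$. In a commutative differential algebra containing $N$, Eq.~\eqref{eq:cob} gives
\begin{equation}\label{eq:cobE}
\begin{aligned}
\Delta(a)&=a\one r_1+a\two r_2+(\pa a)\two r,\\
-\tau\Delta(a)&=a\one r_1+a\two r_2+(\pa a)\one r .
\end{aligned}
\end{equation}

\subsection{Novikov bialgebras from binary cubic forms}

Identify $\bfk[z]\ot\bfk[z]$ with $\bfk[z,w]$, and let
\[
\delta(a)=\frac{a(z)-a(w)}{z-w}
\]
be the divided difference. It is a cocommutative coassociative coproduct satisfying Eq.~\eqref{eq:ASI}, both on $\bfk[z]$ and on $\bfk[z,z^{-1}]$; see~\cite{Ag}. In this subsection a prime denotes the usual derivative. For $f\in\bfk[z]$ of degree at most three, put
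\[
P=f\frac{d}{dz}+\frac13f',\qquad P^\sharp=f\frac{d}{dz}+\frac23f' .
\]
The following family extends the polynomial example of~\cite{HBG2}, which is the case of constant $f$.

\begin{pro}\label{pro:cubic}
The operations
\[
a\circ b=aP(b),\qquad \Delta(a)=-P^\sharp\two\delta(a)-\tfrac16\,a\ot f''
\]
make $\bfk[z]$ a Novikov bialgebra, denoted by $N_f$.
\end{pro}

\begin{proof}
The formula $\pa(as^m)=(fa'+\frac m3f'a)s^{m-1}$ defines a derivation of $\bfk(z)[s,s^{-1}]$, and $a\mapsto as$ embeds $(\bfk(z),\circ)$ into this differential algebra. So $\circ$ is a Novikov product on $\bfk(z)$.

Let $r=1/(z-w)$. Taylor's formula gives $(P\one+P^\sharp\two)r=-f''(w)/6$. As operators, $L(a)=aP$ and $L_\star(a)=P^\sharp a$. Hence $\Delta$ is given by Eq.~\eqref{eq:cob}, computed in $\bfk(z,w)$. Consequently
\[
\tau\Delta(a)=-\big(L_\star(a)\one+L(a)\two\big)r,\qquad (\Delta+\tau\Delta)(a)=\big(R(a)\two-R(a)\one\big)r .
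\]
Now Eq.~\eqref{eq:NB1} follows from $L(a\circ b)=R(b)L(a)$ and $L_\star(a\circ b)=L_\star(a)R(b)$. Eq.~\eqref{eq:NB2} follows from $L_\star(a)L(b)=L_\star(b)L(a)$, and Eq.~\eqref{eq:NB3} from $R(a)R(b)=R(b)R(a)$.

It remains to check that $\Delta$ is a Novikov coproduct. Pair $\bfk[z]$ with $N^-=z^{-1}\bfk[z^{-1}]$ by letting $\langle g,a\rangle$ be the coefficient of $z^{-1}$ in $ga$. Under this pairing $\delta$ is dual to multiplication, and $\langle g,-P^\sharp(a)\rangle=\langle P(g),a\rangle$. If $f=\sum_{i=0}^3f_iz^i$, then
\[
P(z^{-n})=\sum_i f_i\big(\tfrac i3-n\big)z^{i-n-1}.
\]
So for $g\in N^-$ the polynomial part of $P(g)$ is the constant $-\frac16\langle g,f''\rangle$. Therefore $N^-$ is closed under $\circ$, and
\[
\langle g_1\ot g_2,\Delta(a)\rangle=\langle g_1\circ g_2,a\rangle,\qquad g_1,g_2\in N^- .
\]
The Novikov coalgebra identities are equalities in $\bfk[z]^{\ot3}$, whose elements are separated by $(N^-)^{\ot3}$. So they follow from the Novikov identities in $N^-$.
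\end{proof}

Let $\hat f(X,Y)=Y^3f(X/Y)$, and let $\disc(\hat f)$ be the discriminant of this binary cubic form.

\begin{thm}\label{thm:cubic}
The following statements are equivalent.
\begin{enumerate}
\item The Novikov bialgebra $N_f$ is special.
\item $N_f$ satisfies $J_0=0$.
\item $\disc(\hat f)=0$.
\end{enumerate}
For example, $N_f$ is not special when $f=z^2-1$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem~\ref{thm:identity}.

(b)$\Rightarrow$(c). We may assume that $f\neq0$. Use the embedding $a\mapsto as$ from the previous proof. We compute in the domain $\bfk(z,w)[s\one^{\pm1},s\two^{\pm1}]$, where $r$ becomes $s\one s\two/h$ with $h=z-w$. All expressions are homogeneous in $s\one$ and $s\two$, and we omit these factors. By Eq.~\eqref{eq:cobE},
\[
\rho_0(a)=\Big(a(z),\ a(w),\ (Pa)(z)+(Pa)(w)\Big)H,\qquad
H=\begin{pmatrix}r_{11}&-r_{12}&2r_1\\ r_{12}&-r_{22}&2r_2\\ r_1&-r_2&r\end{pmatrix}.
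\]
At a point with $z\neq w$ and $f(z)\neq0$, the three entries of the row in front of $H$ are linearly independent functionals of $a$. So, for suitable $a,b,c$, the image of $J_0(a,b,c)$ is $\det H$ times a nonzero element. In Eq.~\eqref{eq:J} take $g_1=g_2=\pa^2(z^2)$, which has weight $1$ and the nonzero image $f\cdot(P(z^2))'$. We conclude that $\det H=0$.

To compute $\det H$, define $m_0,\dots,m_3\in\bfk[z,w]$ by
\begin{equation}\label{eq:polar}
\hat f(Xz+Yw,X+Y)=m_0X^3+3m_1X^2Y+3m_2XY^2+m_3Y^3 .
\end{equation}
Thus $m_i$ is the symmetric multi-affine polar form of $f$, evaluated at $3-i$ copies of $z$ and $i$ copies of $w$. Hence $m_0=f(z)$, $m_3=f(w)$ and
\[
h\,\frac{\pa m_i}{\pa z}=(3-i)(m_i-m_{i+1}),\qquad h\,\frac{\pa m_i}{\pa w}=i\,(m_{i-1}-m_i).
\]
In each variable, the first application of $\pa$ to $r$ acts as $P$, and the second acts as $f$ times the derivative. We obtain
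\begin{gather*}
r_1=-\frac{m_1}{h^2},\qquad r_2=\frac{m_2}{h^2},\\
r_{11}=\frac{2m_0m_2}{h^3},\qquad r_{12}=-\frac{m_0m_3+m_1m_2}{h^3},\qquad r_{22}=\frac{2m_1m_3}{h^3}.
\end{gather*}
Therefore
\[
-\det H=r\det\Big(r_{ij}-\frac{2r_ir_j}{r}\Big)_{i,j=1,2}
=\frac{4(m_0m_2-m_1^2)(m_1m_3-m_2^2)-(m_0m_3-m_1m_2)^2}{h^7}.
\]
The numerator is $\frac1{27}$ times the discriminant of the form~\eqref{eq:polar}. That form arises from $\hat f$ by a substitution of determinant $h$, so its discriminant is $h^6\disc(\hat f)$. Thus
\[
\det H=-\frac{\disc(\hat f)}{27(z-w)},
\]
and (c) follows.

(c)$\Rightarrow$(a). Suppose first that $\deg f\leq1$. On $\bfk[z,z^{-1}]$, the derivation $D=\frac23f\frac d{dz}$ and the scalar $T=-\frac23f'$ satisfy Eq.~\eqref{eq:T}. For $p=q=-\frac12$ they give $U=P$ and $V=-P^\sharp$. So $N_f$ is a sub-bialgebra of $(\bfk[z,z^{-1}],\circ_{-1/2},\Delta_{-1/2})$, whose coproduct is again given by Eq.~\eqref{eq:cob}.

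Otherwise $f$ has a multiple root $c$. This root is unique, so $c\in\bfk$. The polynomial $\tilde f(z)=-z^3f(c+1/z)$ has degree at most one. Let $\tilde P$ be the operator attached to $\tilde f$, and put $\tilde a(z)=z^{-1}a(c+1/z)$ for $a\in\bfk(z)$. The chain rule gives $(\tilde P\tilde a)(z)=(Pa)(c+1/z)$. So $a\mapsto\tilde a$ carries the product attached to $f$ to the one attached to $\tilde f$. Applied in both variables, it sends $1/(z-w)$ to $-1/(z-w)$. By Eq.~\eqref{eq:cob}, it embeds $N_f$ into the Novikov bialgebra on $\bfk[z,z^{-1}]$ induced as above from $\tilde f$ and the coproduct $-\delta$.
\end{proof}

\subsection{A finite-dimensional Novikov bialgebra which is not special}

The last construction uses the familiar description of functionals on $\bfk\{u\}$ modulo the differential ideal of $u^2$ by symmetric polynomials vanishing on the diagonals; see~\cite{SF}.

\begin{thm}\label{thm:fd}
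There is a finite-dimensional Novikov bialgebra which does not satisfy $J_2=0$, and hence is not special.
\end{thm}

\begin{proof}
Let $C$ be the quotient of $\bfk\oplus\bfk\{u,y\}$ by the differential ideal generated by $u^2$, by $\pa^2y$, and by all monomials that have degree more than $4$ or contain more than $9$ derivatives in total. It is a finite-dimensional unital commutative differential algebra. Consider the symmetric polynomial of degree $8$
\[
F=\prod_{1\leq i<j\leq3}(x_i-x_j)^2\cdot\sum_{1\leq i\leq j\leq3}x_ix_j=\sum F_{ijl}\,x_1^ix_2^jx_3^l .
\]
Define a functional $\phi$ by
\[
\phi\big(\pa y\cdot\pa^iu\cdot\pa^ju\cdot\pa^lu\big)=i!\,j!\,l!\,F_{ijl},
\]
and let it vanish on all other monomials. Since $F$ vanishes for $x_1=x_2$, the functional $\phi$ kills $\pa y\cdot\pa^m(u^2)\cdot\pa^lu$. So it is well defined on $C$.

In $\prod(x_i-x_j)^2$, the monomials with exponents $(4,2,0)$, $(4,1,1)$, $(3,3,0)$, $(3,2,1)$, $(2,2,2)$ have coefficients $1,-2,-2,2,-6$. Hence
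\[
F_{422}=-6+1+1+2+2-2=-2,\qquad F_{332}=2+2-2-6+2+2=0 .
\]
For $\alpha=(\pa^2u)^2\,\pa^4u$ and $\beta=\pa^2u\,(\pa^3u)^2$, this gives
\begin{equation}\label{eq:phi}
\phi(\alpha\,\pa y)=-192,\qquad\phi(\beta\,\pa y)=0 .
\end{equation}

Let $N$ be the differential algebra $C\times C$, with $a\circ b=a\,\pa b$. As $u\,\pa u=0$, Proposition~\ref{pro:r} applies to
\[
r=(u,0)\ot(0,u)-(0,u)\ot(u,0)
\]
and makes $N$ a Novikov bialgebra. Take $a=(1,0)$, $b=(0,1)$ and $c=(y,0)$. We compute $J_2(a,b,c)$ in $N\ot N$, and map it to $C\ot C$ by the first projection on the first tensor factor and the second projection on the second. Then $r$ maps to $u\ot u$. Put $\omega=\pa^2u\ot\pa^2u$, and denote its derivatives by subscripts as for $r$. By Eq.~\eqref{eq:cobE}, the three rows become
\begin{gather*}
\rho_2(a)=(\omega_{11},-\omega_{12},2\omega_1),\qquad \rho_2(b)=(\omega_{12},-\omega_{22},2\omega_2),\\
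\rho_2(c)=y\one\,\rho_2(a)+(\pa y)\one\,(3\omega_1,-3\omega_2,5\omega).
\end{gather*}
So the image of $J_2(a,b,c)$ is
\begin{align*}
&-(\pa y)\one\Big(5\omega(\omega_{11}\omega_{22}-\omega_{12}^2)-6\big(\omega_{11}\omega_2^2+\omega_{22}\omega_1^2-2\omega_{12}\omega_1\omega_2\big)\Big)\\
&\qquad=-(\pa y)\one\big(5\,\alpha\ot\alpha-6\,\alpha\ot\beta-6\,\beta\ot\alpha+7\,\beta\ot\beta\big).
\end{align*}
In Eq.~\eqref{eq:J} take the elements $g_1=a^5$ and $g_2=b^5\,\pa(0,y)$ of $\bfk\{N\}$. They have weight $-5$, and their images in the two tensor factors are $1$ and $\pa y$. Applying $\phi\ot\phi$ and using Eq.~\eqref{eq:phi}, we obtain $-5\cdot192^2\neq0$. Thus $N$ does not satisfy $J_2=0$. By Theorem~\ref{thm:identity} it is not special.
\end{proof}

\begin{rmk}
Two questions are not settled here. We do not know whether the identities $J_n=0$ characterize the special Novikov bialgebras. We also do not know whether the double construction in Theorem~\ref{thm:converse} can be chosen of the form $A\oplus A^*$, with $A$ a possibly infinite-dimensional differential ASI bialgebra, when $B$ is finite-dimensional.
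\end{rmk}

\end{document}
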